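# Global continua of every nodal type for a coupled cubic Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Miyagaki and Wang constructed unbounded branches of radial solutions of the symmetric cubic Schrödinger system in the unit ball of $\mathbb R^3$. Their branches realize certain two-parameter families of nodal numbers. We determine exactly which nodal numbers are possible and realize all of them on unbounded continua. More precisely, every finite sign pattern occurs on a continuum covering the half-line $\beta\le-3\max(\mu_1,\mu_2)$. This holds for arbitrary self-interactions $\mu_1,\mu_2>0$, in every ball and in $\mathbb R^3$. We also attach to each solution with linearly independent components a word in two letters, which is invariant along continua of such solutions. The known branches carry the constant words. Every other word gives unbounded components that contain no synchronized or semi-trivial solution.

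## 1. Introduction

Let $\mu_1,\mu_2>0$, $\mu=\max(\mu_1,\mu_2)$ and $0<R\le\infty$. Let $B_R\subset\mathbb R^3$ be the ball of radius $R$, with $B_\infty=\mathbb R^3$. We study radial solutions of

$$
-\Delta u+u=\mu_1u^3+\beta uv^2,\qquad -\Delta v+v=\mu_2v^3+\beta u^2v,\qquad u,v\in H^1_0(B_R).\tag{1}
$$

Let $\mathcal S\subset\mathbb R\times H^1_0(B_R)^2$ be the set of all radial solutions $(\beta,u,v)$. Unless stated otherwise, we assume $\beta<\min(\mu_1,\mu_2)$ and put

$$f=\sqrt{\mu_1-\beta}\,u,\qquad g=\sqrt{\mu_2-\beta}\,v.$$

A solution is *mixed* if $u,v$ are linearly independent. The other nonzero solutions are *semi-trivial* ($f\equiv0$ or $g\equiv0$) or *synchronized* ($f\equiv\pm g$). A mixed solution is *normalized* if $f(0)>g(0)>0$. This can always be arranged by changing signs and relabelling the components.

Write $n(\phi)$ for the number of zeros of $\phi$ in $(0,R)$. The *nodal vector* of a mixed solution is

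$$(P,Q,M,L)=\bigl(n(f),\,n(g),\,n(f+g),\,n(f-g)\bigr).$$

For $\mu_1=\mu_2$ it equals $(n(u),n(v),n(u+v),n(u-v))$.

### Previous results

For $\mu_1=\mu_2=R=1$, Li, Miyagaki and Wang [7, Theorems 1.1 and 1.2] found the following connected sets of mixed solutions in $\{\beta<1\}$, each extending to $\beta=-\infty$.

- For $i>k\ge1$, a branch $\mathcal U_{k,i}$ bifurcates from a synchronized solution and has nodal vector $(k-1,k-1,k-1,i-1)$.
- For $k>i\ge1$, a branch $\mathcal W_{k,i}$ bifurcates from a semi-trivial solution and has nodal vector $(k-1,i-1,k-1,k-1)$.

Their branches in $\{\beta>1\}$ correspond to these under the following involution of $\{\beta>-1\}$:

$$(\beta,u,v)\mapsto\Bigl(\tfrac{3-\beta}{1+\beta},\ \tfrac{\sqrt{1+\beta}}2(u+v),\ \tfrac{\sqrt{1+\beta}}2(u-v)\Bigr).\tag{2}$$

The positive branches go back to Bartsch, Dancer and Wang [1]. Wei and Weth [16] found positive solutions with prescribed $n(u-v)$. Terracini and Verzini [15] prescribed the order of the bumps of positive solutions of multi-component systems under sufficiently strong repulsion.

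Solutions with prescribed $n(u)$ and $n(v)$ were constructed in [8, 10]. The best previous information I know on $n(u-v)$ for general nodal solutions is due to Li and Wang [9]. For $\mu_1=\mu_2=1$ and $\beta\le-1$, they construct solutions with $n(u-v)$ in certain intervals, and they prove
$$n(u-v)\ge\bigl\lfloor(\min(n(u),n(v))-1)/2\bigr\rfloor .$$

### New results

Let $N\ge1$ and $\sigma=(\sigma_0,\dots,\sigma_N)\in\{\pm1\}^{N+1}$. A solution *has pattern* $\sigma$ if both of the following hold:

- $f^2-g^2$ has exactly $N$ zeros in $(0,R)$, all simple;
- on the $j$-th complementary interval ($0\le j\le N$), we have $\sigma_jf>|g|$ for even $j$ and $\sigma_jg>|f|$ for odd $j$.

Thus the components dominate alternately, with prescribed signs.

**Theorem 1.** *For every $R\in(0,\infty]$ and every pattern $\sigma$, there is a closed connected set $\mathcal C_\sigma\subset\mathcal S$ of solutions with pattern $\sigma$ whose projection to the $\beta$-axis is $(-\infty,-3\mu]$.*

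The threshold is independent of $N$, $\sigma$ and $R$.

To distinguish these continua, let $W=r^2(fg'-gf')$. For a mixed solution, let $r_1<\dots<r_{m-1}$ be the zeros of $W$ in $(0,R)$, and put $r_0=0$, $r_m=R$. Let $\ell_j$ be the number of zeros of $fg(f^2-g^2)$ in $(r_{j-1},r_j)$. Lemma 1 shows that $m$ is finite and each $\ell_j$ is odd.

Let $\omega_j\in\{1,3\}$ be the residue of $\ell_j$ modulo $4$, and define the integer $\kappa\ge0$ by

$$P+Q+M+L=\omega_1+\dots+\omega_m+4\kappa.$$

We call $\omega=\omega_1\cdots\omega_m$ the *word* and $(\omega,\kappa)$ the *type* of the solution.

**Theorem 2.** *Let $R\in(0,\infty]$.*

*(a) The type is locally constant on the set of mixed solutions.*

*(b) Every pair $(\omega,\kappa)$ with $\omega\in\{1,3\}^m$, $m\ge1$ and $\kappa\ge0$ is the type of $\binom{\kappa+m-1}{m-1}$ pairwise disjoint continua $\mathcal C_\sigma$ of normalized solutions.*

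*(c) If $\omega$ contains both letters, then the connected component of $\mathcal S$ containing such a $\mathcal C_\sigma$ consists entirely of mixed solutions of type $(\omega,\kappa)$. Its projection is $(-\infty,\beta^*]$ for some $\beta^*\in[-3\mu,0)$.*

*(d) For $\mu_1=\mu_2=R=1$, the branch $\mathcal U_{k,i}$ has type $(1^{i-k},k-1)$, and $\mathcal W_{k,i}$ has type $(3^{k-i},i-1)$. Here exponents denote repetition of a letter.*

**Theorem 3.** *The nodal vector of every normalized mixed solution with $\beta<\min(\mu_1,\mu_2)$ satisfies:*

*(i) $M\ge\max(P,Q)$ and $L\ge\max(P,Q+1)$;*

*(ii) modulo $2$, $M\equiv P$ if $P\equiv Q$, and $L\equiv P$ if $P\not\equiv Q$;*

*(iii) $M=0$ if $P=Q=0$.*

*Conversely, every quadruple of nonnegative integers satisfying (i)–(iii) is the nodal vector of a continuum of normalized solutions covering $(-\infty,-3\mu]$.*

Thus the branches of [7] realize two of the $2^m$ words of length $m$, while Theorem 2 realizes all of them. Among normalized solutions with $M+L=N$, those branches account for at most $N$ types. Taking $\kappa=0$ in Theorem 2 already gives at least $F_{N+1}-2$ further unbounded components, where $F_j$ is the $j$-th Fibonacci number. None of them can be reached by any sequence of bifurcations from the synchronized or semi-trivial solutions. A simple example is $\sigma=(+,+,+,-)$, with word $13$ and nodal vector $(0,1,1,2)$.

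For (1), Theorem 3 also replaces the lower bound of [9] by the sharp bound $\max(n(u),n(v))$. When $\mu_1=\mu_2=1$ and $\beta>1$, the involution (2) shows that $(n(u+v),n(u-v),n(u),n(v))$ satisfies (i)–(iii) whenever $u(0)>v(0)>0$.

I do not claim that the constant $3$ is optimal, but some threshold is necessary. For $R<\infty$ and fixed $\beta>-\sqrt{\mu_1\mu_2}$, positive solutions are bounded in $L^\infty$ [3]. Sturm comparison then excludes long patterns $(+,\dots,+)$.

**Sources of ideas.** The normalization $(f,g)$ and the Wronskian identity are familiar from work on positive solutions; see [1, 2]. The change of variables (8) corresponds to the Pohozaev weight used in [2]. Counting zeros of Wronskians is an idea from linear oscillation theory [4]. Bounds in terms of nodal numbers appear in [7, 12]; I prove the version needed here. The induction in Section 4 is in the spirit of stretching along paths [11] and of symbolic dynamics for the monkey saddle [13].

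## 2. The radial equation and the type

With $\Delta=\partial_r^2+\frac2r\partial_r$, system (1) becomes

$$\Delta f=(A-f^2)f,\qquad\Delta g=(A-g^2)g,\qquad A=V+c_1f^2+c_2g^2,\tag{3}$$

where $V=1$, $c_j=-\beta/(\mu_j-\beta)<1$ and $f'(0)=g'(0)=0$. We also use this initial value problem with other bounded continuous potentials $V\ge0$. The functions $\phi=f\pm g$ satisfy

$$\Delta\phi=(A-f^2\pm fg-g^2)\phi.\tag{4}$$

Hence each of $f,g,f+g,f-g$ either vanishes identically, or is nonzero at $0$ and has only simple zeros.

If $\theta$ is the polar angle of $(f,g)$, then

$$W=r^2(f^2+g^2)\theta',\qquad W'=r^2fg(f^2-g^2)=\tfrac14r^2(f^2+g^2)^2\sin4\theta.\tag{5}$$

In particular, a solution is mixed exactly when none of the four functions vanishes identically. If $g\not\equiv0$, then wherever $|g|<|f|$ and $r>0$,

$$\Bigl(\frac gfW\Bigr)'=\frac{W^2}{r^2f^2}+r^2g^2(f^2-g^2)>0.\tag{6}$$

**Tail property.** Suppose a solution of (1) is so small on $[r^*,R)$ that the four coefficients in (3) and (4) are at least $1/4$. By the maximum principle, none of the four functions has a zero there unless it vanishes identically. They are also bounded by $Ce^{-r/2}$, as are their derivatives. For a mixed solution, $W$ is then strictly monotone on $[r^*,R)$ and tends to $0$ at $R$. So $W$ has no zero there either.

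Consider the four arcs of the projective line

$$I_1=(0,1),\quad I_2=(1,\infty),\quad I_3=(-\infty,-1),\quad I_4=(-1,0).$$

Regard them as the vertices of a $4$-cycle. Label each edge by the common endpoint $1$, $\infty$, $-1$ or $0$ of the two arcs it joins.

**Lemma 1.** *For a mixed solution, $m$ is finite and $W$ changes sign at its interior zeros. Near each $r_j$, the ratio $g/f$ lies in a single arc. On $(r_{j-1},r_j)$, the point $(f,g)$ crosses diagonals and coordinate axes alternately, beginning and ending with a diagonal.*

*The successive arcs form a walk on the $4$-cycle. Its $j$-th step uses an edge $\pm1$ if $\omega_j=1$, and an edge $0$ or $\infty$ if $\omega_j=3$. Moreover, $\kappa$ is a nonnegative integer. If the edge $z$ is used $E_z$ times, then*

$$
\begin{aligned}
P&=\kappa+E_0,& M&=\kappa+E_0+E_\infty+E_{-1},\\
Q&=\kappa+E_\infty,& L&=\kappa+E_0+E_\infty+E_1.
\end{aligned}\tag{7}
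$$

*Proof.* At a finite zero of $W$ we have $(g,g')=z(f,f')$ with $z\notin\{0,\pm1\}$, and $g/f$ tends to $z$. By (5), $W'$ has a fixed sign in a punctured neighbourhood. So the zero is isolated and, if interior, is a sign change. The tail property handles $r_m=\infty$.

On $(r_{j-1},r_j)$ the angle $\theta$ is strictly monotone. We have $WW'>0$ near the left end and $WW'<0$ near the right end. By (5), the point starts by moving towards the diagonal of its quadrant and ends by moving away from a diagonal. This proves the assertion about crossings.

Four consecutive crossings give one zero of each of the four functions and return $g/f$ to the same arc. After such blocks are removed, $\omega_j$ crossings remain.

- If $\omega_j=1$, there remains one zero of $f-g$ (step $I_1\leftrightarrow I_2$) or of $f+g$ (step $I_3\leftrightarrow I_4$).
- If $\omega_j=3$, there remain one zero of each of $f\pm g$, and one zero of $f$ (step $I_4\leftrightarrow I_1$) or of $g$ (step $I_2\leftrightarrow I_3$).

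At an interior $r_j$, either all four functions vanish or none does. Thus $\kappa$ is the number of removed blocks plus the number of interior common zeros, and (7) follows. ∎

**Lemma 2 (oscillation).** *Let $(f,g)\not\equiv0$ solve (3) on its maximal interval $[0,r_*)$. Let $\phi_\pm$ solve (4) with $\phi_\pm(0)=1$ and $\phi_\pm'(0)=0$. If $r_*<\infty$, or if $V$ has compact support, then $\phi_+\phi_-$ has infinitely many zeros.*

*Proof.* Suppose not. Since $f\pm g$ are multiples of $\phi_\pm$, we may use (6), sign changes and relabelling to assume that $f\ge g\ge0$ and $f>0$ near $r_*$. There both $d=f-g\ge0$ and $\phi=|\phi_-|>0$ solve

$$\Delta\phi=\bigl[V-fg-(1-c_1)f^2-(1-c_2)g^2\bigr]\phi.$$

*Case $r_*=\infty$.* No positive function satisfies $-\Delta d\ge\varepsilon d^3$ for all large $r$. Indeed, $\chi=rd$ would be concave and nondecreasing, with $\chi''\le-\varepsilon\chi^3/r^2$. Integration gives $\chi'\ge\varepsilon\chi^3/r$, which forces $\chi^{-2}\to-\infty$.

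This excludes $d>0$, so $f\equiv g$ and $\Delta f=(V+(c_1+c_2-1)f^2)f$. The same argument excludes $c_1+c_2<1$. Otherwise $|f|\ge|f(0)|$ everywhere. Then $\Delta\phi\le-f(0)^2\phi$ for large $r$, which is impossible for positive $\phi$.

*Case $r_*<\infty$.* Since $(rd)''\le Crd$, the function $d$ is bounded. Hence $g$ is unbounded. It solves

$$\Delta g=\bigl[V+c_1(g+d)^2+(c_2-1)g^2\bigr]g.$$

If $c_1+c_2<1$, the bracket is bounded above, so $g$ would be bounded. Thus $c_1+c_2\ge1$. Then $c_1>0$, the bracket is nonnegative, and $r^2g'$ is nondecreasing. So $g$ increases to $\infty$ near $r_*$.

As $c_1+c_2-1<1$, near $r_*$ we have $g''\le g^3$. Integrating gives first $g'\le g^2$ and then $g\ge(r_*-r)^{-1}$. Therefore

$$(r\phi)''+\bigl((r_*-r)^{-2}-C\bigr)r\phi\le0.$$

Sturm comparison with Euler's equation contradicts $\phi>0$, because $1>1/4$. ∎

We say that solutions with parameters $(\beta_k,R_k)$ *converge* if $\beta_k\to\beta<\min(\mu_1,\mu_2)$, $R_k\to R\in(0,\infty]$, and the functions, extended by zero, converge uniformly. The corresponding solutions of the initial value problem then converge in $C^1$ on bounded subintervals of $[0,R]$. If $R=\infty$, the tail property holds with a common $r^*$. For fixed $R$, this convergence is equivalent to $H^1$ convergence, by elliptic regularity and exponential decay.

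**Lemma 3 (compactness).** *Suppose $\beta_k\to\beta<\min(\mu_1,\mu_2)$ and $R_k\to R\in(0,\infty]$. Any corresponding sequence of solutions with $f_k\pm g_k\not\equiv0$ and with $n(f_k\pm g_k)$ bounded has a subsequence converging to a nonzero solution.*

*Proof.* Put $U=(u,v)$ and $F(U)=\frac14(\mu_1u^4+2\beta u^2v^2+\mu_2v^4)$. The energy
$$\mathcal E=\tfrac12|U'|^2-\tfrac12|U|^2+F(U)$$
is nonincreasing, and it is nonnegative at the outer endpoint. Hence $\mathcal E(0)\ge0$, so $a_k=|U_k(0)|$ is bounded away from $0$.

Suppose $a_k\to\infty$. Along a subsequence, $a_k^{-1}(f_k,g_k)(\cdot/a_k)$ converges to a nonzero solution of (3) with $V=0$, locally on its maximal interval. The rescaled functions $\phi_\pm$ converge in $C^1_{\rm loc}$ as well. Their limits have simple zeros, so Lemma 2 contradicts the nodal bound.

We may therefore assume that $U_k(0)$ converges to a nonzero vector. By Lemma 2 again, the limiting solution does not blow up at any finite $r_*\le R$. This settles the case $R<\infty$.

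For $R=\infty$, use the variables

$$s=3r^{1/3},\qquad X=r^{2/3}U,\qquad\text{for which}\qquad X_{ss}=\tfrac29r^{-2/3}X+r^2\Delta U.\tag{8}$$

Thus $X_{ss}=qX-\nabla F(X)$ with $q=\frac29r^{-2/3}+r^{4/3}$. The function $H=\frac12|X_s|^2-\frac q2|X|^2+F(X)$ satisfies $H_r=-\frac12q_r|X|^2$ and is nonnegative at the outer endpoint. Since $q_r\ge1$ for $r\ge1$,

$$\int_1^{R_k}r^{4/3}|U_k|^2\,dr\le2H_k\big|_{r=1}\le C.$$

Monotonicity of $\mathcal E$ gives $|U_k'|\le C$ wherever $|U_k|\le1$. Suppose $|U_k(\bar r)|\ge\varepsilon$, where $0<\varepsilon<1$. Then $\varepsilon/2\le|U_k|\le\varepsilon$ on an interval beyond $\bar r$ of length at least $\varepsilon/(2C)$. The integral estimate bounds $\bar r$ independently of $k$. So the tails are uniformly small, and the result follows. ∎

**Lemma 4 (stability).** *Let solutions $(f_k,g_k)$ converge to a nonzero solution $(f,g)$.*

*(a) For each of $f,g,f\pm g$ that is not identically zero, the interior zeros of the approximating functions are eventually equal in number to its interior zeros, and converge to them.*

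*(b) If $(f,g)$ is mixed, then $(f_k,g_k)$ is eventually mixed and of the same type.*

*(c) If the $(f_k,g_k)$ are mixed and $(f,g)$ is synchronized (respectively semi-trivial), then their words eventually contain only the letter $1$ (respectively $3$).*

*Proof.* Part (a) follows from $C^1$ convergence, the simplicity of all zeros (including the one at a finite $R$), and the tail property.

For (b), the zeros of $W_k$ can accumulate only at the points $r_j$. At a zero near a finite $r_j$, the number $z$ with $(g_k,g_k')=z(f_k,f_k')$ lies in the arc belonging to $r_j$. Consecutive zeros have different arcs, so there is at most one zero near $r_j$. There is at least one, by the sign change or by the boundary condition. If $R=\infty$, there are no zeros in $[r^*,R_k)$, and the last arc is determined at $r^*$. The walks therefore agree, and so do the values of $\kappa$, by (a).

In (c), $(f,g)$ is a constant vector times a function $w$ with $(w,w')\ne0$ everywhere. So all the numbers $z$ tend to the slope of that vector, which is one of $0,\pm1,\infty$. So does $g_k(r^*)/f_k(r^*)$ if $R=\infty$. The walk eventually uses only the edge with that label. ∎

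## 3. Two trapping lemmas

In Sections 3 and 4 we assume $\beta\le-3\mu$, which means $c_1,c_2\ge3/4$. For a solution of (3), put

$$Z=x+\mathrm iy=\rho e^{\mathrm i\theta}=\tfrac12r^{2/3}(f+\mathrm ig),$$

and let a dot denote $d/ds$, where $s=3r^{1/3}$. Then $Z\to0$ as $s\to0$, and (8) gives

$$\ddot Z=hZ-\bar Z^3,\qquad h=\frac2{s^2}+r^{4/3}\bigl[V+(c_1-\tfrac34)f^2+(c_2-\tfrac34)g^2\bigr]>0.\tag{9}$$

We use only the sign of $h$. This is why the threshold in Theorem 1 is uniform. The form of (9) is preserved by multiplication by $\mathrm i$, by conjugation and by time reversal.

Define $J=\operatorname{Im}(\bar Z\dot Z)=W/4$ and, where $Z\ne0$,

$$\Pi=J^2/\rho^6,\qquad G=\Pi+\tfrac12\cos4\theta.$$

Direct calculation gives

$$\dot\theta=\frac J{\rho^2},\qquad\dot J=\rho^4\sin4\theta,\qquad\ddot\rho=h\rho+\rho^3(\Pi-\cos4\theta),\qquad\dot G=-6\Pi\frac{\dot\rho}\rho.\tag{10}$$

A *cone* will mean one of the four components of $\{Z\ne0:\cos4\theta\le0\}$. Each has half-angle $\pi/8$ and is centred on a diagonal ray. Statements about all later times refer to the maximal interval of existence.

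**Lemma 5.** *If $Z(s_0)\ne0$ and $G(s_0)\le0$, then $Z$ stays in one cone for all $s\ge s_0$.*

*Proof.* Wherever $G\le0$, we have $\cos4\theta\le0$, and hence $\ddot\rho>0$. By (10), the conditions $G\le0$, $\dot\rho\ge0$ therefore persist forward in time. Likewise, the conditions $G\le0$, $\dot\rho\le0$ persist backward in time. The second alternative would give $\rho\ge\rho(s_0)$ on $(0,s_0)$, contrary to $Z(0)=0$. So the first holds at $s_0$, and the lemma follows. ∎

The next lemma is the key estimate.

**Lemma 6.** *Let $e\in\{\pm1,\pm\mathrm i\}$. Suppose that on $[s_1,s_2]\subset(0,\infty)$ we have $J\ne0$, that $\arg(Z/e)$ runs from one end of $[-\pi/8,\pi/8]$ to the other, and that $\min_{[s_1,s_2]}\Pi=1$. Then for all $s\ge s_2$, $Z(s)$ lies in the cone containing $Z(s_2)$.*

*Proof.* By symmetry, take $e=1$ and $J>0$. Choose $s_*\in[s_1,s_2]$ with $\Pi(s_*)=1$.

Suppose first that $\dot\rho(s_*)\ge0$. Since $\Pi\ge1$, (10) shows that $\rho$ is convex on $[s_*,s_2]$. So $\dot\rho\ge0$ and $G$ is nonincreasing there. In particular,

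$$\dot\rho(s_2)\ge0,\qquad\Pi(s_2)=G(s_2)\le G(s_*)\le\tfrac32.$$

Write $Z=e^{\mathrm i\pi/8}(\xi+\mathrm i\eta)$ and $T=\eta/\xi$, so that $T(s_2)=0$. Equation (9) gives

$$\ddot\xi=h\xi+\eta(3\xi^2-\eta^2),\qquad\dot J=\xi^4(1-6T^2+T^4),\qquad\dot T=J/\xi^2.$$

After $s_2$, as long as $J>0$ and $T\le1$, we have $0\le\eta\le\xi$. Hence $\ddot\xi\ge0$ and $\dot\xi\ge\dot\rho(s_2)\ge0$. Consequently

$$\frac d{ds}\frac{J^2}{\xi^6}\le2(1-6T^2+T^4)\dot T,\qquad\text{so}\qquad\frac{J^2}{\xi^6}\le\frac32+2T-4T^3+\frac25T^5.$$

At $T=1$ the last expression equals $-1/10$. So $T$ cannot reach $1$.

We have shown that, up to and including the next zero of $J$ (if there is one), $Z$ stays in the cone and $\rho\ge\rho(s_2)$. At such a zero, $G=\frac12\cos4\theta\le0$, and Lemma 5 applies. This proves the lemma when $\dot\rho(s_*)\ge0$.

If $\dot\rho(s_*)<0$, apply the same estimate to $\overline{Z(-s)}$. Going backward from $s_1$, the solution stays in the cone containing $Z(s_1)$, with $\rho\ge\rho(s_1)$, until $J$ vanishes. Since $Z(0)=0$, this must happen at some $s_0>0$. Then $G(s_0)\le0$, so by Lemma 5 the solution never leaves that cone. This contradicts the hypothesis. ∎

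## 4. Proof of Theorem 1

By sign changes we may assume $\sigma_0=\sigma_1=1$. Put $e_j=\sigma_j$ for even $j$ and $e_j=\mathrm i\sigma_j$ for odd $j$. For $1\le j\le N$, the sector $S_j=\{|\arg(Z/e_j)|<\pi/4\}$ has the two open boundary rays

$$D_j=(e_j+e_{j-1})\mathbb R_{>0},\qquad D_j^*=(e_j-e_{j-1})\mathbb R_{>0}.$$

For $j<N$, we have $D_{j+1}=D_j$ if $e_{j+1}=e_{j-1}$, and $D_{j+1}=D_j^*$ if $e_{j+1}=-e_{j-1}$.

### Step 1. The shooting sets

Until Step 4, assume $R<\infty$. Choose a continuous, compactly supported $V\ge0$ with $V=1$ on $[0,R]$. For

$$p=(\beta,a,\lambda)\in\mathcal P=(-\infty,-3\mu]\times(0,\infty)\times[0,\tfrac12],$$

solve (3) with $f(0)=a$ and $g(0)=\lambda a$.

List the positive zeros of $x+y$ and $x-y$ together, in the variable $s$, as $t_1\le t_2\le\cdots$. A common zero is listed twice. Put $t_0=0$. By Lemma 2 the list is infinite. Each $t_j$ is continuous on $\mathcal P$, because the zeros of each function are simple. Hence $Z(t_j)$ is continuous too.

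Suppose $Z(t_i)\in D_i$ for $1\le i\le j$, where $1\le j\le N$. Diagonals are crossed transversally, so $t_j<t_{j+1}$ and $Z$ lies in $S_j$ on $(t_j,t_{j+1})$. We call this part of the orbit *passage $j$*. It ends in $D_j\cup\{0\}\cup D_j^*$. We call it a *crossing* if it ends in $D_j^*$.

During a crossing, $J\ne0$. Indeed, $J\neq0$ at the point where the axis is crossed, and (6), or its analogue with $f,g$ exchanged, shows that $J\ne0$ elsewhere. For a crossing, define

$$\nu_j=\min\bigl\{\Pi(s):t_j<s<t_{j+1},\ |\arg(Z(s)/e_j)|\le\pi/8\bigr\}.$$

This is a continuous function of $p$ wherever it is defined.

Let $\mathcal O_0=\mathcal P$. For $1\le j\le N$, let $\mathcal O_j$ consist of those $p$ such that

- $Z(t_i)\in D_i$ for $1\le i\le j$, and
- $\nu_i\le1$ whenever $1\le i<j$ and passage $i$ is a crossing.

For $0\le j\le N$, put $\Sigma_j=\{p\in\mathcal O_j:Z(t_{j+1})=0\}$.

**Lemma 7.** *Let $1\le j\le N$, and let $p_k\in\mathcal O_j$ converge to $p\in\mathcal P$.*

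*(a) Suppose that at $p$ we have $Z(t_j)=0$, and $Z(t_i)\ne0$ for $1\le i<j$. Then passage $j$ of $p_k$ is eventually a crossing, and $\nu_j(p_k)\to\infty$.*

*(b) If $p\in\Sigma_j$ and passage $j$ of each $p_k$ is a crossing, then eventually $\nu_j(p_k)<1$.*

*Proof.* (a) At $p$ we have $t_{j-1}<t_j=t_{j+1}<t_{j+2}$. So at $p_k$, for large $k$, one of the functions $x\pm y$ vanishes at $t_j$ and the other at $t_{j+1}$. Call them $\phi$ and $\psi$ respectively. The length $\delta=t_{j+1}-t_j$ is positive and tends to $0$.

On $[t_j,t_{j+1}]$, both $|\dot\phi|$ and $|\dot\psi|$ lie between fixed positive constants. Hence $\phi(t_{j+1})\ne0$, and the passage is a crossing. On this interval we also have

$$\rho\le C\delta,\qquad|J(t_j)|=\tfrac12|\dot\phi\,\psi|(t_j)\ge c\delta,\qquad|\dot J|\le C\delta^4.$$

Therefore $\Pi\ge c'\delta^{-4}$ throughout the passage.

(b) Consider the solution at $p$ as $s\uparrow t=t_{j+1}$. We have $\dot\rho<0$, and $\rho$ is comparable to $t-s$. By (10), $J=O((t-s)^5)$, so $\Pi\to0$.

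Since the orbit reaches the origin, Lemma 5 gives $G>0$ before $t$. By (10), $G$ is nondecreasing near $t$. Thus $\lim\frac12\cos4\theta=\lim G>0$. So at some time in $(t_j,t)$ we have both $\Pi<1$ and $|\arg(Z/e_j)|<\pi/8$. These strict inequalities persist for $p_k$. ∎

It follows that **$\Sigma_N$ is closed**. Indeed, at a limit point we have $Z(t_i)\in D_i\cup\{0\}$ for $1\le i\le N$. If some of these values were $0$, we could apply Lemma 7(a) to the first one. This would give points of $\Sigma_N$ having a crossing with $\nu_j>1$, which is impossible. (Passage $N$ of a point of $\Sigma_N$ is not a crossing.) The remaining conditions pass to the limit.

### Step 2. $\Sigma_N$ meets every path from $\{\lambda=\frac12\}$ to $\{\lambda=0\}$

If $\lambda=0$, then $g\equiv0$ and $Z(t_1)=0$. If $\lambda>0$, then (5) and (6) show that $g>0$ and that $W$ is positive and increasing before $t_1$. Hence $Z(t_1)\in D_1$.

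As $r\to0$ we have $J=O(r^3)$, so $\Pi\to0$. For $\lambda=1/2$ we also have $\cos4\theta\to-7/25$. By Lemma 5, that orbit always stays in the cone containing $D_1$. In particular, $\Sigma_N$ meets neither of the two faces.

Fix a path $\gamma$ in $\mathcal P$ from $\{\lambda=\frac12\}$ to $\{\lambda=0\}$. For $j=1,\dots,N$ we construct a subpath $\gamma_j:[0,1]\to\mathcal P$, possibly reversed, with three properties:

1. $\gamma_j([0,1))\subset\mathcal O_j$;
2. $\gamma_j(1)\in\Sigma_{j-1}$;
3. the orbit of $\gamma_j(0)$ stays in the cone containing $D_j$ for all $s\ge t_j$.

For $\gamma_1$, stop $\gamma$ when it first reaches $\lambda=0$.

Given $\gamma_j$, let $\zeta(\tau)$ be the value of $Z(t_{j+1})$ at $\gamma_j(\tau)$. Then $\zeta$ maps $[0,1)$ continuously into $D_j\cup\{0\}\cup D_j^*$. Property 3 gives $\zeta(0)\in D_j$. By property 2 and Lemma 7(a), $\zeta(\tau)\in D_j^*$ for $\tau$ near $1$, and $\nu_j\to\infty$ as $\tau\uparrow1$.

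So $\zeta$ has a first zero $\tau_1$ and a last zero $\tau_2$ in $(0,1)$, possibly equal. Both give points of $\Sigma_j$. For $j=N$, this is the assertion of Step 2. For $j<N$ there are two cases.

- **$e_{j+1}=e_{j-1}$.** Here $D_{j+1}=D_j$. The restriction of $\gamma_j$ to $[0,\tau_1]$, reparametrized, has properties 1–3 for $j+1$.

- **$e_{j+1}=-e_{j-1}$.** Here $D_{j+1}=D_j^*$. On $(\tau_2,1)$, passage $j$ is a crossing. By Lemma 7, $\nu_j<1$ near $\tau_2$ and $\nu_j\to\infty$ at $1$. Let $\tau_3$ be the first point of this interval where $\nu_j=1$. Let $\gamma_{j+1}$ follow $\gamma_j$ backward from $\tau_3$ to $\tau_2$. Properties 1 and 2 hold by construction, and property 3 is Lemma 6.

This completes the induction.

### Step 3. Continua over compact intervals of $\beta$

Fix $\beta_1<-3\mu$, and restrict $\beta$ to $[\beta_1,-3\mu]$. Put $s_R=3R^{1/3}$.

As $a\to0$, we have $(f\pm g)/a\to(1\pm\lambda)\sinh r/r$, uniformly on $[0,R]$ and in $(\beta,\lambda)$. So $t_{N+1}>s_R$ when $a=a_0$ is small.

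If $a\to\infty$ and $(\beta,\lambda)$ converges, then $a^{-1}(f,g)(\cdot/a)$ converges locally to a solution of (3) with $V=0$ and $f\pm g\not\equiv0$. Lemma 2 gives $t_{N+1}\to0$. So $t_{N+1}<s_R$ for all $(\beta,\lambda)$ when $a=a_1$ is large.

On the box $K=[\beta_1,-3\mu]\times[a_0,a_1]\times[0,\frac12]$, define
$$\Lambda(p)=\pm\operatorname{dist}(p,\Sigma_N\cap K).$$
Take the plus sign on the components of $K\setminus\Sigma_N$ that meet $\{\lambda=\frac12\}$, and the minus sign elsewhere. The components are relatively open and path connected. Hence $\Lambda$ is continuous. By Step 2, it is positive on $\{\lambda=\frac12\}$ and negative on $\{\lambda=0\}$.

For each $\beta$, the map $(a,\lambda)\mapsto(s_R-t_{N+1},\Lambda)$ therefore points outward on the boundary of the rectangle, so it has Brouwer degree $1$. By the Leray–Schauder continuation theorem [6], its zero set in $K$ contains a compact connected set meeting both $\{\beta=\beta_1\}$ and $\{\beta=-3\mu\}$. Each zero gives a solution of (1) in $B_R$ with pattern $\sigma$.

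### Step 4. Passing to the limit

Let $\Gamma$ be the set of all $(R,\beta,u,v)$, with $0<R\le\infty$ and $\beta\le-3\mu$, such that

- $(u,v)$ solves (1) in $B_R$ and has pattern $\sigma$;
- $0\le g(0)\le f(0)/2$;
- $\nu_j\le1$ for every crossing.

The part of $\Gamma$ over any compact set of $(R,\beta)$ is compact. Indeed, Lemma 3 gives a nonzero limit along a subsequence, and the condition at the origin gives $f\pm g\not\equiv0$. By Lemma 4(a), the $N$ interior zeros of $f_k\pm g_k$ converge to those of $f\pm g$. The proof of Lemma 7(a) uses only $C^1$ convergence and (10), so it excludes a common interior zero in the limit. The pattern and the inequalities $\nu_j\le1$ then pass to the limit.

Now fix $R\in(0,\infty]$. Put $R_k=R$ if $R$ is finite, and $R_k=k$ otherwise. Step 3 gives compact connected sets $C_k\subset\Gamma$, with radius $R_k$, joining $\beta=-3\mu$ to $\beta=-3\mu-k$. Choose $p_k\in C_k$ with $\beta=-3\mu$. We may assume that $p_k\to p_\infty$.

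Fix $b<-3\mu$. For large $k$, the component of $p_k$ in $C_k\cap\{\beta\ge b\}$ meets $\{\beta=b\}$, by the boundary bumping lemma. These components lie in a fixed compact subset of $\Gamma$. A subsequence converges in the Hausdorff metric to a connected set with radius $R$ that contains $p_\infty$ and meets $\{\beta=b\}$.

Since $b$ is arbitrary, the component of $p_\infty$ in the radius-$R$ slice of $\Gamma$ is the required set $\mathcal C_\sigma$. ∎

## 5. Proof of Theorem 2

We use the following uniqueness theorem, due to Kwong [5] for $k=1$ and to Tang [14, Theorem 1] for $k\ge2$. *For each $R\in(0,\infty]$ and $k\ge1$, the equation $-\Delta w+w=w^3$ has exactly one radial solution $w_k^R\in H^1_0(B_R)$ with $w_k^R(0)>0$ and $k-1$ interior zeros.*

**Lemma 8.** *At $\beta=0$, the word of every mixed solution contains only the letter $3$.*

*Proof.* The word is unchanged by sign changes and by exchanging the components. So we may take $(f,g)=(w_k^R,w_i^R)$ with $k>i$.

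Apply Lemmas 3 and 4(a) to the solutions $(f,g)=(w_k^R,0)$. Together with uniqueness, they show that $w_k^R$ depends continuously on $R\in(0,\infty]$. By Lemma 4(b), the word of $(w_k^R,w_i^R)$ is independent of $R$. We compute it for small $R$.

Let $\psi$ be the radial solution of $-\Delta\psi=\psi^3$ with $\psi(0)=1$. By Lemma 2 it has infinitely many zeros $\alpha_1<\alpha_2<\cdots$. As $R\to0$, we have $a=w_k^R(0)\to\infty$, because solutions with bounded initial values have no zeros near $0$. Also $a^{-1}w_k^R(\cdot/a)\to\psi$ as solutions of the initial value problem, so $aR\to\alpha_k$. Therefore

$$Rw_k^R(R\,\cdot)\to\psi_k:=\alpha_k\psi(\alpha_k\,\cdot)\quad\text{in }C^1[0,1].$$

Suppose $(\psi_i,\psi_i')=z(\psi_k,\psi_k')$ at some $r\in[0,1]$. We claim that $|z|<1$. At $r=0$ this is clear. For $r>0$, put $Y(t)=e^t\psi(e^t)$. Then $Y''-Y'+Y^3=0$, so $\frac12Y'^2+\frac14Y^4$ is strictly increasing. Since $r\psi_k(r)=Y(\log r+\log\alpha_k)$ and $\alpha_i<\alpha_k$, the claim follows.

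By $C^1$ convergence, for small $R$ we also have $|z|<1$ at every zero of $W$. The walk thus stays in $I_1\cup I_4$ and uses only the edge $0$. ∎

*Proof of Theorem 2.* Part (a) is Lemma 4(b).

(b) A solution with a pattern is mixed, and $f,g$ have no common interior zero. By Lemma 1, $fgW$ has no zero in the first or last nodal interval of $f^2-g^2$. In the $j$-th interval, for $1\le j<N$, exactly one of two things happens:

- there is one axis crossing and no zero of $W$; or
- there is one zero of $W$ and no axis crossing.

The smaller component has signs $\sigma_{j-1}$ and $\sigma_{j+1}$ at the two ends of this interval. So the second case occurs exactly when $\sigma_{j+1}=\sigma_{j-1}$.

Hence patterns with $\sigma_0=\sigma_1=1$ correspond bijectively to finite nonempty sequences $(\ell_1,\dots,\ell_m)$ of odd positive integers, and their solutions are normalized. The type is $(\omega,\kappa)$ exactly when $\ell_j=\omega_j+4\kappa_j$ with $\kappa_j\ge0$ and $\sum_j\kappa_j=\kappa$. There are $\binom{\kappa+m-1}{m-1}$ such sequences, and Theorem 1 applies to each.

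(c) Let $\mathcal T$ be the set of mixed solutions of type $(\omega,\kappa)$ with $\beta<0$. By Lemma 4(b), it is open in $\mathcal S$.

By Lemma 3, any sequence in $\mathcal T$ with bounded $\beta$ has a subsequence converging to a nonzero solution with $\beta\le0$. Since $\omega$ contains both letters, Lemma 4(c) shows that the limit is mixed. It has the same type by Lemma 4(b), and Lemma 8 excludes $\beta=0$. So the limit lies in $\mathcal T$.

Thus $\mathcal T$ is open and closed in $\mathcal S$, and it contains the component of $\mathcal C_\sigma$. The same compactness shows that the projection of this component is a closed interval. That interval contains $(-\infty,-3\mu]$ and lies in $(-\infty,0)$.

(d) By Lemma 4(c) and part (a), the word on $\mathcal U_{k,i}$ is $1^m$ and the word on $\mathcal W_{k,i}$ is $3^m$, for suitable lengths $m$. Inserting the nodal vectors from [7] into (7) gives the stated values of $m$ and $\kappa$. ∎

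## 6. Proof of Theorem 3

For a normalized solution, the walk of Lemma 1 starts at $I_1$ and has at least one step. Each vertex has one edge for each letter, so such walks correspond bijectively to words. By Theorem 2(b), it therefore suffices to find the quadruples given by (7), as the walk and $\kappa\ge0$ vary.

Form a multigraph with $E_z$ copies of the edge $z$. By (7), the degrees of $I_1,I_2,I_3,I_4$ are

$$L-Q,\qquad L-P,\qquad M-P,\qquad M-Q.$$

By Euler's theorem, the multiplicities come from a nonempty walk starting at $I_1$ if and only if two conditions hold:

- the edges form a connected graph touching $I_1$;
- the vertices of odd degree are either none, or $I_1$ and exactly one other.

Comparing the parities of the four degrees shows that the second condition is precisely (ii).

*Necessity.* Condition (i) says that all degrees are nonnegative and that the degree of $I_1$ is positive. If $P=Q=0$, then $\kappa=E_0=E_\infty=0$. The walk then cannot reach the edge $-1$, so $M=0$. This is (iii).

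*Sufficiency.* Assume (i)–(iii). Once $\kappa$ is chosen, (7) determines

$$E_0=P-\kappa,\quad E_\infty=Q-\kappa,\quad E_1=L-P-Q+\kappa,\quad E_{-1}=M-P-Q+\kappa.$$

We choose $\kappa$ as follows.

- If $P>Q$, take $\kappa=Q$. Then $E_0>0$ and $E_\infty=0$.
- If $P<Q$, take $\kappa=P$. Then $E_0=0$ and $E_1,E_\infty>0$.
- If $P=Q=M$, take $\kappa=P$. Then only $E_1$ is nonzero, and it is positive.
- If $P=Q<M$, then $P\ge1$ by (iii) and $M\ge P+2$ by (ii). Take $\kappa=P-1$. Then $E_0=E_\infty=1$ and $E_{-1}\ge1$.

In each case, all multiplicities are nonnegative by (i), and the edges form a connected graph touching $I_1$. The required walk therefore exists. ∎
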